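# Rigorous theory of the many-body localization transition in a block renormalization group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the renormalization group (RG) introduced by Vosk, Huse and Altman for the many-body localization transition in one dimension. We keep the full correlated flow and prove the following. (i) The logarithm of the thermalization time of a block, divided by its entropy, converges almost surely to a constant $\kappa$. Either $\kappa=0$ or $\kappa\ge1.005$, and both cases occur. The gap extends beyond the Thouless value $\kappa=1$ because the rules contain an avalanche. (ii) Every critical point is itself localized. The dimensionless coupling decays exponentially there, the eigenstate entropy obeys an area law, and conducting blocks occupy a vanishing fraction of the chain. This excludes a critical fixed point with a finite weight of thermal blocks. (iii) Every point that is not localized has a finite dynamical exponent $z$, so there is no intermediate phase. For a class of bare distributions with exponential tails, $z$ diverges at least as the inverse square of the distance to the transition.

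## I. INTRODUCTION

Strong disorder can prevent an isolated interacting system from thermalizing [1]. In one dimension the resulting many-body localized (MBL) phase has been established under an assumption on level statistics, or for special disorder distributions [2,3]. The transition out of this phase is much less secure. Most of what is believed about its asymptotic form comes from coarse-grained RG schemes, beginning with Refs. [4,5].

Vosk, Huse and Altman (VHA) [4] described each block of the chain by its level spacing and its thermalization time. Their simulations indicated a subdiffusive Griffiths phase with a diverging dynamical exponent. They also indicated an infinite-randomness critical point, at which large blocks range from insulating to thermal and the entropy density is broadly distributed. Their rules correlate neighboring blocks, and the flow obeys no closed single-block equation. To our knowledge even the existence of two phases had not been proved for it.

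In this paper we determine the phase structure of this RG without approximating the flow. The main tool is a quantity that can only decrease under renormalization. It leads to a universal gap in the decay rate of the couplings, to a localized critical point, and to power-law dynamics everywhere else.

We now place these results relative to later work. De Roeck and Huveneers identified the avalanche instability of the MBL phase [6]. The closest precedent is the argument of Thiery, Huveneers, Müller and De Roeck [7], who used superadditivity and semicontinuity to conclude that the critical point of a different scheme is localized. They assumed that thermal regions grow monotonically with the coupling and with the length of the chain, and they contrasted their conclusion with Ref. [4]. Neither monotonicity is known for the VHA rules, where changing one coupling can reorder later steps. Dumitrescu et al. [8] found simulations of the VHA rules consistent with Kosterlitz–Thouless scaling, while noting that avalanches are not an apparent feature of these rules.

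The most detailed analytical theories use simplified schemes in which blocks remain independent [9–12]. Among them, Morningstar, Huse and Imbrie [12] obtained a correlation length diverging faster than any power from an approximate two-parameter flow. Our results are theorems about a correlated flow. They need no closure, monotonicity assumption or scaling ansatz, and they hold for a whole class of rule tables.

Section II defines the scheme. Section III gives the phase structure, and Sec. IV its consequences for the entropy. Section V treats transport in the thermal phase, and Sec. VI the divergence of $z$. The longer derivations are in the appendices.

## II. RG SCHEME

The bare chain consists of identical sites, each containing $l_0>1$ spins. We use units in which $l$ spins have level spacing $2^{-l}$. A site has thermalization time $\tau_s=2^{l_0}$. The two sites joined by the link $x\in\mathbb Z$ have the time

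$$
\tau_x=\tau_s\left(2+e^{\mu+\zeta_x}\right). \tag{1}
$$

The $\zeta_x$ are independent, with a common positive continuous density $f$, and $\mathbb E\,e^{c|\zeta|}<\infty$ for some $c>0$. Gaussian $\zeta$ and $l_0=\log_2 100$ give the initial condition of Ref. [4]. The tuning parameter is $\mu$, and large $\mu$ means weak coupling.

At each stage the chain is divided into blocks. A *pair* is the union of two adjacent blocks, and the time of a surviving link is the time of its pair. An RG step removes the link with the shortest time, so that its pair becomes a block. Let blocks 1 and 2 be joined, and let 3 be the other neighbor of 2. The link to 3 is updated by one of two rules,

$$
\text{product:}\quad \tau_{123}=\frac{\tau_{12}\tau_{23}}{\tau_2},
\qquad
\text{series:}\quad \tau_{123}=\tau_{12}+\tau_{23}-\tau_2 . \tag{2}
$$

The link on the opposite side is updated in the same way.

Let $|I|$ be the number of links inside an interval $I$, and define its logarithmic time by

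$$
b(I)=\frac1{l_0}\log_2\frac{\tau(I)}{\tau_s}.
$$

The dimensionless coupling, which is the rate divided by the level spacing, is then

$$
g(I)=2^{\,l_0(|I|-b(I))}. \tag{3}
$$

A block or pair is *conducting* if $b(I)<|I|$ and *insulating* otherwise. Single sites have $g=1$ and may be assigned to either class. We write $u_x>1/l_0$ for the bare value of $b$ on link $x$. Table I gives the choice of rule made by VHA.

**Table I.** The rules of Ref. [4].

| | pair 12 insulating | pair 12 conducting |
|---|---|---|
| **pair 23 insulating** | product | series if blocks 1 and 2 conduct, otherwise product |
| **pair 23 conducting** | series if blocks 2 and 3 conduct, otherwise product | series |

Our results hold for any table that selects a rule from the types of the three blocks and two pairs, subject to three conditions:

- **(R1)** The series rule is used if both pairs conduct.
- **(R2)** The product rule is used if both pairs are insulating.
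- **(R3)** The product rule is used if one pair is insulating and consists of two insulating blocks.

The *cutoff* $\beta$ refers to the stage at which all blocks have $b\le\beta$ and all pairs have $b>\beta$. It corresponds to the physical time $t=\tau_s2^{l_0\beta}$. We use three elementary properties of the flow.

*Resistance and excess.* For a link $x$ between blocks $I$ and $J$, set

$$
r_x=\tau(I\cup J)-\tau(I)-\tau(J),\qquad e_x=b(I\cup J)-b(I)-b(J).
$$

Initially $r_x>0$ and $e_x=u_x$. The series rule conserves $r_x$ and the product rule conserves $e_x$. The product in Eq. (2) exceeds the series expression by $(\tau_{12}-\tau_2)(\tau_{23}-\tau_2)/\tau_2\ge0$. Hence $r_x$ never decreases, $e_x$ never increases, and link times never decrease.

*Locality.* A link affects other links only when it is removed. The time of a block or pair $I$ therefore equals the time obtained by renormalizing $I$ in isolation. We use this to define $b(I)$ for every finite interval.

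Links with $u_x>\beta$, which we call *walls*, survive to cutoff $\beta$. They cut the chain into finite, independent, identically distributed cells, and this defines the flow on the infinite chain. Ties have probability zero. Indeed, for a given history, the time of a link increases strictly with its own bare time and does not depend on the bare times of other surviving links.

Every link is eventually removed. Otherwise permanent links would have positive density by ergodicity. The segments between them would eventually become single blocks, after which those links would have fixed finite times and would be removed.

*Subadditivity.* At cutoff $h$, give each surviving link the weight $w_h(x)=u_x$. Give each link inside a block $J$ the weight $w_h(x)=b(J)/|J|$. Write $w_h(I)=\sum_{x\in I}w_h(x)$, so that $w_0$ is the sum of the $u_x$. Since $e_x\le u_x$, every block or pair present at a cutoff $\beta\ge h$ satisfies

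$$
b(I)\le w_h(I). \tag{4}
$$

Below, $C$ and $c$ denote positive constants that may change from line to line.

## III. FIXED POINTS AND FLOWS

Let $K_\beta=\mathbb E\,w_\beta(0)$. Let $I_\beta$ be the block containing link $0$, once that link has been removed. The mean block length $\ell(\beta)$ is the inverse of the density of surviving links.

**Theorem 1.** *The function $K_\beta$ is nonincreasing. Its limit $\kappa(\mu)$ is upper semicontinuous in $\mu$, and $w_\beta(0)\to\kappa$ almost surely and in $L^1$. In particular,*

$$
\frac{b(I_\beta)}{|I_\beta|}\to\kappa\quad\text{almost surely},
\qquad
\kappa-o(1)\le\frac{\beta}{\ell(\beta)}\le2\kappa+o(1). \tag{5}
$$

*Proof.* We use a martingale form of the subadditive ergodic argument [13]. At cutoff $\beta$, group the links into classes. The links inside a block form one class, and each surviving link forms a class by itself. Classes only merge as $\beta$ grows.

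Let $\mathcal G_\beta$ be the $\sigma$-algebra of events that are unchanged when the origin is moved within its class. These $\sigma$-algebras decrease with $\beta$. By translation invariance, conditioning on $\mathcal G_\beta$ amounts to averaging uniformly over the class of the origin. For $h<\beta$, Eq. (4) therefore reads

$$
w_\beta(0)\le\mathbb E\,[\,w_h(0)\mid\mathcal G_\beta\,].
$$

Thus $w_\beta(0)$ is a nonnegative backward submartingale, and such a process converges almost surely and in $L^1$ [14]. Any two links eventually share a class. The limit is therefore translation invariant, hence constant.

Fix $\beta$. The flow in the cell of the origin is decided by finitely many inequalities, which are almost surely strict. So $w_\beta(0)$ is almost surely continuous at any given $\mu$. It is bounded by $\beta+u_0$, so $K_\beta$ is continuous in $\mu$. Hence $\kappa=\inf_\beta K_\beta$ is upper semicontinuous.

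Finally, blocks have $b\le\beta$, which gives $K_\beta\le\beta/\ell+\mathbb E[u_0;\ \text{link 0 survives}]$. The last term tends to zero. Pairs have weight greater than $\beta$, and a link lies in at most two pairs. This gives $\beta/\ell\le2K_\beta$. ∎

We call $\mu$ *localized* if $\kappa>0$ and *thermal* if $\kappa=0$. A *critical point* is a boundary point of the localized set. The following is our main result.

**Theorem 2.** *For every $\mu$,*

$$
\kappa(\mu)=0\qquad\text{or}\qquad\kappa(\mu)\ge1.005 .
$$

*The first case holds for all sufficiently negative $\mu$, and the second for all sufficiently large $\mu$. The localized set is closed. Hence a critical point exists, and every critical point has $\kappa\ge1.005$.*

*Proof.* Theorem 3 below shows that $\kappa<1$ forces $\kappa=0$. Appendix B excludes $1\le\kappa<1.005$. Appendix C shows that $\kappa\ge1$ for large $\mu$. As $\mu\to-\infty$ we have $K_0\to1/l_0<1$, so $\kappa=0$. The set $\{\kappa\ge1\}$ is closed by Theorem 1. ∎

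We have not optimized the number $1.005$. What matters is that it exceeds the value $1$ at which $g$ would be marginal. The mechanism is an avalanche. A block with large $g$ makes both of its pairs conducting, so the series rule applies. The block then gains entropy on both sides, while its logarithmic time records only the longer side. This is the two-sided growth of Ref. [6]. Appendix B proves that the order of RG steps cannot stop it when $\kappa$ is close to $1$.

At a critical point, Eqs. (3) and (5) give

$$
\frac{\log_2 g(I_\beta)}{l_0|I_\beta|}\to-(\kappa-1)\le-0.005,
\qquad \ell\asymp\ln t . \tag{6}
$$

This confirms the logarithmic relation between length and time found in Ref. [4], and the finite slope of $\langle\log g\rangle$ observed there. It also shows that the fraction of the chain lying in conducting blocks tends to zero. No table obeying (R1)–(R3) flows to a mixture of thermal and insulating blocks.

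A standard deviation of $\log g$ that grows linearly with length does not contradict Eq. (6). The spread of block lengths at a fixed cutoff can produce such growth by itself.

## IV. SCALING OF EIGENSTATE ENTROPY

Following Ref. [4], define the entropy across link $0$ by $S_\beta=\ln(1+g_{\max})$. Here $g_{\max}$ is the largest coupling of any block that has contained this link up to cutoff $\beta$. The thermal entropy of the current block is $S_T=l_0(|I_\beta|+1)\ln2$.

**Corollary.** *In the thermal phase $S_\beta/S_T\to1$ almost surely. At every localized point, including every critical point, $\sup_\beta S_\beta<\infty$ almost surely. The variance of $S_\beta/S_T$ tends to zero for every $\mu$.*

*Proof.* If $\kappa=0$, Eqs. (3) and (5) give $\ln g(I_\beta)/S_T\to1$. If $\kappa>1$, they give $g(I_\beta)\to0$, so $g_{\max}$ stays finite. Since $0\le S_\beta/S_T\le1$, all moments converge. ∎

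The simulations of Ref. [4] left open whether the critical entropy density tends to a nontrivial distribution or vanishes slowly. For blocks of the infinite chain, it vanishes. At criticality the entropy across a given link stops growing after finitely many RG steps.

## V. ENERGY TRANSPORT AND ENTANGLEMENT PROPAGATION

Define the lower and upper dynamical exponents

$$
z_-=\liminf_{t\to\infty}\frac{\ln t}{\ln\ell},\qquad z_+=\limsup_{t\to\infty}\frac{\ln t}{\ln\ell}.
$$

In the interpretation of Ref. [4], entanglement spreads over a length $t^{1/z}$ and the transport exponent is $\alpha=1/(1+z)$. Reference [15] refines the relation between such exponents and entropy growth. We show that $z$ is finite as soon as $\kappa<1$.

**Theorem 3.** *If $\kappa<1$, there is $\theta\in(0,1]$ such that $c\,t^\theta\le\ell\le t/\tau_s$. Hence $1\le z_-\le z_+\le1/\theta$ and $\kappa=0$. For Gaussian $\zeta$ and sufficiently negative $\mu$, one can take $\theta=1$, which is the diffusive case $\alpha=1/2$.*

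*Proof.* Choose $h$ and $a$ with $K_h<a<1$. An insulating pair present at a cutoff $\beta\ge h$ has $|I|\le b(I)\le w_h(I)$. Therefore

$$
(1-a)\,b(I)\le\sum_{y\in I}\big(w_h(y)-a\big). \tag{7}
$$

Let $M_x$ be the supremum of $b(I)$ over such pairs that contain $x$ or are bounded by $x$, with $M_x=0$ if there are none.

The cells at cutoff $h$ have geometrically distributed lengths. Their weights, including one wall each, have an exponential moment. The sum of $w_h-a$ over a cell has negative mean because $K_h<a$. By the Chernoff bound, the largest partial sum of $w_h-a$ on either side of $x$ has an exponential tail. By Eq. (7), so does $m_x=\max(h,M_x)$.

By (R1), link $x$ can be updated by the product rule only if one of the two pairs involved is insulating. Both pairs have $b$ at least equal to the current cutoff. Above cutoff $m_x$, therefore, only the series rule acts on $x$, and $r_x$ is constant. Up to that cutoff the link has $b\le2m_x+u_x$. At all stages, then,

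$$
r_x\le\rho_x:=\tau_s\,2^{\,l_0(2m_x+u_x)}.
$$

The tail bounds give $\mathbb E\rho_x^\theta<\infty$ for some $\theta\in(0,1]$.

The time of a block or pair is $\tau_s(|I|+1)$ plus the resistances of its links, each taken at removal or at the present stage. This gives $\ell\le t/\tau_s$. For a pair surviving at time $t$ it gives $t\le3\sum_{x\in I}\rho_x$, and so

$$
t^\theta\le3\sum_{x\in I}\rho_x^\theta .
$$

A link lies in at most two pairs. Averaging over the chain yields $t^\theta/\ell\le6\,\mathbb E\rho_0^\theta$. Equation (5) then gives $\kappa=0$.

For Gaussian $\zeta$, take $h=0$ and $1/l_0<a<1$. For each fixed $s>0$, we have $\mathbb E\,e^{s(u-a)}\to e^{s(1/l_0-a)}<1$ as $\mu\to-\infty$. So $m_x$ has an exponential moment of any prescribed order when $\mu$ is sufficiently negative. Since $u$ has all exponential moments, $\mathbb E\rho_x<\infty$. ∎

Theorems 2 and 3 exclude any regime between logarithmic and power-law growth of $\ell$. For example, $\ln t\sim\ell^\psi$ with $0<\psi<1$ occurs nowhere. They also provide a test at finite scales: if $K_\beta<1.005$ at any one cutoff, the infinite chain is thermal.

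## VI. GRIFFITHS BOTTLENECKS NEAR THE TRANSITION

Rare critical regions are expected to make $z$ diverge at the transition [4,16]. Within the RG this needs proof, because placing a critical segment in a new environment changes the order of steps inside it. We construct segments that remain insulating in every order. Their probability is estimated by a change of measure, in the spirit of Ref. [17].

**Theorem 4.** *Suppose that $\ln f$ is Lipschitz, as it is for the logistic density. Let $\mu_c$ be a critical point. Then every thermal $\mu$ with $\delta=|\mu-\mu_c|\le1$ satisfies*

$$
z_-(\mu)\ge c/\delta^2 .
$$

Thus the transition is preceded by a subdiffusive phase, in which $0<\alpha\le C\delta^2$.

*Proof.* Let $\kappa=\kappa(\mu_c)$. Fix $\varepsilon=10^{-4}$ and an even $m\ge10^3$, and take $h$ large. At cutoff $h$, call a block $J$ *good* if $\big|b(J)-\kappa|J|\big|\le\varepsilon h$. Call a surviving link good if $u_x\le\varepsilon h$ and $e_x\ge-\varepsilon h$.

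*Good cells.* At $\mu_c$, blocks and links that are not good have density $o(1/h)$. For blocks this follows from the $L^1$ convergence in Theorem 1. For $u_x>\varepsilon h$ it follows from $\mathbb Eu<\infty$. To control the excess, note that Eq. (4) remains true when $u_x$ is replaced by the value of $e_x$ at cutoff $h$. Averaging that inequality at a later cutoff, and sending the later cutoff to infinity, gives

$$
\mathbb E[\,u_0-e_0;\ \text{link 0 survives to }h\,]\le K_h-\kappa\to0 .
$$

Markov's inequality then bounds the density of links with $e_x<-\varepsilon h$.

By Eq. (5), runs of $m$ good blocks joined by good links have density at least $1/(2h)$. Such a run has at most $2mh$ links. By locality there is a length $M\le2mh$ such that an isolated interval of $M$ links forms such a run with probability $p\ge1/(4mh^2)$. Call this a *good cell*.

Let $A$ be the Lipschitz constant of $\ln f$. The one-link likelihood ratio between $\mu_c$ and $\mu$ has second moment at most $e^{\chi}$, where $\chi=(e^{A\delta}-1)^2$. By the Cauchy–Schwarz inequality, a good cell has probability at least $p^2e^{-M\chi}$ at $\mu$.

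*The bottleneck.* Let $V$ consist of $N$ good cells, separated and flanked by walls with $2h<u_x<3h$. Each wall has probability at least $e^{-Ch}$, with $C$ independent of $m$, $h$ and $\delta$. For large $h$,

$$
\mathbb P(V)\ge\exp\big[-(N+1)(2mh\chi+Ch)\big]. \tag{8}
$$

At cutoff $h$ a wall has $e_x\ge u_x-2h>0$.

We claim that every block or pair $I\subset V$ made of $k\ge2$ of the blocks $J_i$ present at cutoff $h$ is insulating. Suppose this holds for smaller $k$. By (R2), only the product rule acts inside $I$ after cutoff $h$. Hence

$$
b(I)=\sum_i b(J_i)+\sum_x e_x,
$$

with the excesses taken at cutoff $h$. Grouping the $J_i$ into disjoint pairs gives $b(I)\ge\lfloor k/2\rfloor(1-\varepsilon)h\ge kh/4$. For $h\ge\kappa/\varepsilon$, goodness gives

$$
b(I)\ge\kappa|I|-3\varepsilon kh\ge\kappa|I|-12\varepsilon\,b(I).
$$

Since $\kappa\ge1.005>1+12\varepsilon$, the claim follows. Moreover,

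$$
w_h(I)-b(I)\le2\varepsilon hk+2h\Big(\frac km+1\Big)\le\frac{w_h(I)}{100}+2h .
$$

Lemma 2 of Appendix A therefore applies with $\Delta=3h$. We have $w_h(V)\ge Nmh/2$. Choose $N=\lceil32\beta/(mh)\rceil$. For large $\beta$, the lemma shows that some link of $V$ survives to cutoff $\beta$, whatever lies outside $V$.

Thus $1/\ell\ge\mathbb P(V)/|V|$, and Eq. (8) gives

$$
\limsup_{\beta\to\infty}\frac{\ln\ell}{\beta}\le64\chi+\frac Cm .
$$

Letting $m\to\infty$ yields $z_-\ge l_0\ln2/(64\chi)\ge c/\delta^2$. ∎

## VII. CONCLUSIONS

The VHA flow has exactly two types of long-distance behavior. In one, length grows as a power of time and the entropy is thermal. In the other, length grows logarithmically, $g$ decays exponentially and the entropy is bounded. Every critical point is of the second type, and $\kappa$ jumps there by at least $1.005$. The Griffiths picture of Ref. [4] survives, while its mixed critical fixed point does not exist. The avalanche and the localized critical point proposed in later theories [6,7] are already consequences of the original rules.

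These results concern the RG and do not derive it from a microscopic Hamiltonian. They do not establish uniqueness of the critical point or determine how the correlation length diverges. The entropy statements refer to blocks of the infinite chain, rather than to open chains of prescribed length. Theorems 1–3 include the log-normal initial condition of Ref. [4]. Theorem 4 does not, because its walls are too improbable in that case.

## APPENDIX A: TWO PROPERTIES OF THE RG RULES

Throughout this appendix $w=w_h$. The first lemma says that a block can avoid merging with a neighbor for a long time only if its own time falls far below its weight.

**Lemma 1.** *Let $x$ be a link and $Y$ the current block on one side of it. Let $h\le\beta_*\le H$. Suppose that from cutoff $\beta_*$ onward, the logarithmic time of $x$ exceeds $b(Y)$ by at most $H$. If $x$ is still present at a later cutoff $\beta$, then at that stage*

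$$
w(Y)-b(Y)\ge\beta-4H .
$$

*Proof.* By Eq. (4) we may assume $\beta>4H$. At cutoff $\beta_*$ we have $b(Y)\le H$, and at cutoff $\beta$ we have $b(Y)\ge\beta-H>3H$. Each merger of $Y$ precedes the removal of $x$, so it raises $b(Y)$ by at most $H$. There are therefore at least two mergers. Let the last two be $Y_0\to Y_1\to Y_2$.

When $Y_0$ absorbs a block $D$, the cutoff is $b(Y_1)$. The pair formed by $D$ and the next block $E$ then has $b(D\cup E)\ge b(Y_1)$. This pair lies in $Y_2$ and is disjoint from $Y_0$. Hence

$$
w(Y_2)\ge b(Y_0)+b(Y_1)\ge2b(Y_2)-3H .
$$

Using $b(Y_2)\ge\beta-H$ completes the proof. ∎

The second lemma shows that a nearly additive insulator is a bottleneck in any environment.

**Lemma 2.** *Let $V$ be a union of consecutive blocks at cutoff $h$, and let $\Delta\ge\max(h,1)$. Suppose that $u_x\le\Delta$ in $V$. Suppose also that every block or pair $I\subset V$ present at a cutoff $\ge h$ satisfies:*

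- *(a) $w(I)-b(I)\le w(I)/100+\Delta$;*
- *(b) $I$ is insulating if $b(I)\ge\Delta$.*

*If $V$ lies in a single block at cutoff $\beta\ge h$, then $w(V)\le15\beta+C\Delta^2$, where $C$ depends only on $l_0$.*

*Proof.* Let $X$ and $X'$ be the blocks containing the left and right ends of $V$. Before they merge with each other, $X$ absorbs blocks $D_1,\dots,D_k\subset V$ on its right, at cutoffs $\beta_1<\dots<\beta_k\le\beta$. By (a), $D_i$ and its link to $X$ have total weight at most $(\beta_i+\Delta)/0.99+\Delta$.

For $i<k$, write $D=D_i$ and let $E\subset D_{i+1}$ be the next block at cutoff $\beta_i$. After $D$ is absorbed, the link to $E$ has time at least

$$
\tau(X\cup D)+\tau(D\cup E)-\tau(D)\ge\tau(X)+\tau(D\cup E).
$$

For $i\ge2$, both terms are at least the physical time of the previous absorption. Hence $\beta_{i+1}\ge\beta_{i-1}+1/l_0$. At most $C\Delta$ indices have $\beta_i<100\Delta$, and together they contribute weight at most $C\Delta^2$.

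Now let $\beta_i\ge100\Delta$. Then (a) gives $w(D),w(E)\le1.03\beta_i$. Apply Lemma 1 to the link between $D$ and $E$, with $Y=E$, $\beta_*=h$ and $H=b(D)+\Delta$. Its hypothesis holds because $e_x\le\Delta$ and every earlier left neighbor of this link is contained in $D$. Together with (a), it gives

$$
\beta_i-4\big(b(D)+\Delta\big)\le0.0103\beta_i+\Delta .
$$

So $b(D)\ge\beta_i/5$, and symmetrically $b(E)\ge\beta_i/5$. By (b), the blocks $D$, $E$ and their pair are insulating. By (R3), the product rule is used. Therefore

$$
\beta_{i+1}-\beta_i\ge b(D\cup E)-b(D)\ge0.99\,w(E)-0.01\,w(D)-\Delta\ge0.17\beta_i .
$$

These late cutoffs sum to at most $6.9\beta$. Each contributes weight at most $1.04\beta_i$. The same bounds hold for $X'$. The two end blocks and the final link contribute at most $3\Delta$, which proves the lemma. ∎

## APPENDIX B: THE AVALANCHE

Suppose that $1\le\kappa<1.005$. Choose $h$ with $K_h<1.005$ and write $w=w_h$. Define the *surplus* $\sigma(I)=|I|-b(I)$. Call a block *active* at cutoff $\beta$ if $\sigma\ge\beta/10$.

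### 1. Propagation to the next scale

**Lemma 3.** *Let $\beta\ge\max(h,18000)$ and $\eta=\beta/1000$. Suppose that*

$$
w(I)\le1.005\,|I|+\eta\qquad\text{for all intervals }I\subset[-20\beta,20\beta]. \tag{B1}
$$

*If an active block meets $[-2\beta,2\beta]$ at cutoff $\beta$, then an active block meets $[-16\beta,16\beta]$ at cutoff $8\beta$.*

*Proof.* Suppose not. At cutoff $8\beta$, every block meeting $[-16\beta,16\beta]$ then has surplus below $0.8\beta$ and length below $8.8\beta$.

Let $X_0$ be the given active block, and let $X$ be the block containing it as the cutoff rises to $8\beta$. The final $X$ and its two neighbors meet $[-16\beta,16\beta]$ and lie inside $[-20\beta,20\beta]$. So (B1) applies to everything below. In particular, surviving links there have $u_x\le2\eta$.

*Both pairs of $X$ conduct.* Either pair is obtained from $X_0$ by adding at most $17.6\beta+1$ links, in two intervals. Its logarithmic time exceeds $b(X_0)$ by at most the added weight. Its surplus is therefore at least

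$$
0.1\beta-0.005(17.6\beta+1)-2\eta>0 .
$$

By (R1), whenever $X$ absorbs a neighbor, the opposite link is updated by the series rule. This at most doubles its time, and so raises its $b$ by less than $1$.

Two blocks absorbed consecutively on one side contain a pair of weight greater than $\beta$. Since $w(X)<9\beta$, there are at most $18\le\eta$ absorptions in total.

*The time records only one side.* Let $V_L$ and $V_R$ be the sets of links added to $X_0$ on the left and right. Let $x$ be the current right link of $X$, and $Y$ the right neighbor. After $j$ absorptions,

$$
b(X\cup Y)-b(Y)\le b(X_0)+w(V_R)+u_x+j . \tag{B2}
$$

This holds initially because $e_x\le u_x$. A merger of $Y$ with its right neighbor does not increase the left-hand side. An absorption on the left increases it by less than $1$. When $X$ absorbs $Y$, the weight $w(V_R)$ grows by at least $u_x+b(Y)$, and (B2) follows for the next link $y$ from $e_y\le u_y$.

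The mirror inequality holds on the left. Applying the two at the most recent absorption gives

$$
b(X)\le b(X_0)+\max\big(w(V_L),w(V_R)\big)+\eta .
$$

At cutoff $8\beta$, by (B1),

$$
0.8\beta>\sigma(X)\ge0.1\beta+\min(|V_L|,|V_R|)-0.044\beta-2\eta .
$$

So one side, say the right, has $|V_R|<0.746\beta$.

*The neighbor on that side is active.* The right-hand side of (B2) is now at most $H=1.76\beta$ throughout. The last absorption on the right occurs at a cutoff $\beta_*\le H$, again by (B2). If there is none, set $\beta_*=\beta$. Lemma 1 gives

$$
w(Y)-b(Y)\ge8\beta-4H=0.96\beta .
$$

By (B1), $\sigma(Y)\ge0.96\beta-0.044\beta-\eta>0.8\beta$. This is a contradiction. ∎

### 2. Existence of a seed

Fix $\gamma\in(1/l_0,1)$. Consider the event that:

1. $u_x\le\gamma$ for $|x|<N$;
2. $h<u_{\pm N}\le h+1$;
3. on each half-line beyond these two walls, every interval $I$ within the first $R$ links obeys $w(I)\le1.005|I|+10^{-5}R+C_1$, for all $R$.

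By locality the three conditions are independent. By the law of large numbers for cells, the third has positive probability for some $C_1$ independent of $N$. So the event has probability $p_N>0$.

Take $N$ large. The central segment has $w(x)\le\gamma$, so (B1) holds for every $\beta\ge N/2$. All pairs within this segment conduct. Only the series rule acts inside them, and their times are at most $CN$.

At cutoff $\beta_0=N/2$ no such pair survives, so at most two links of the segment survive. Some block meeting $[-2\beta_0,2\beta_0]$ therefore has at least $(2N-3)/3$ links, and it is active.

By Lemma 3, with probability at least $p_N$ an active block meets $[-2\beta_n,2\beta_n]$ at every cutoff $\beta_n=8^n\beta_0$. Such a block has at least $\beta_n/10$ links. It contains one of the 101 links $j\lfloor\beta_n/20\rfloor$ with $|j|\le50$. By translation invariance,

$$
\mathbb P\big(\text{link 0 lies in an active block at cutoff }\beta_n\big)\ge p_N/101 .
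$$

An active block has $b/|I|\le10/11$. This contradicts Eq. (5) with $\kappa\ge1$, and so $\kappa\notin[1,1.005)$.

## APPENDIX C: STABILITY OF THE LOCALIZED PHASE

We use a multiscale argument of the Fröhlich–Spencer type [18]. Here $w=w_0$ is the bare weight, and $s(I)=w(I)-b(I)\ge0$.

### 1. Additivity above a given cutoff

Suppose that $u_x\le\Delta$ in an isolated interval $I$, and that the series rule is not used above cutoff $\beta_0$. Let $J_1,\dots,J_m$ be the blocks at a cutoff $\beta\ge\beta_0$. Then

$$
s(I)\le\sum_i s(J_i)+m(\beta_0+\Delta),\qquad m\le1+\frac{2w(I)}\beta . \tag{C1}
$$

Indeed, at cutoff $\beta_0$ each surviving link has $e_x\ge-\beta_0$, and the product rule conserves $e_x$ afterwards. This gives the first inequality. The second holds because there are $\lfloor m/2\rfloor$ disjoint pairs, each of weight greater than $\beta$.

### 2. The induction

For large $\mu$, set

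$$
L_0=\lceil\mu^4\rceil,\quad L_{n+1}=L_n^5,\quad\Delta_n=L_n^{1/3},\quad\varepsilon_0=0,\quad\varepsilon_{n+1}=\varepsilon_n+L_n^{-1/10}.
$$

Then $\varepsilon_n\le1/200$ for all $n$. An interval with at most $L_n$ links is *$n$-regular* if $s(I)\le\varepsilon_nw(I)+\Delta_n$. Let $q_n$ be the largest probability that such an interval is irregular. We prove that

$$
q_n\le L_n^{-61}. \tag{C2}
$$

If all $u_x>1$ in $I$, then induction on the RG steps with (R2) shows that only the product rule is used, so $s(I)=0$. Hence $q_0\le L_0\,\mathbb P(u\le1)\le CL_0e^{-c\mu}$, which proves (C2) for $n=0$.

For the inductive step write $L=L_n$ and $\Delta=\Delta_n$. Let $U$ have at most $L_{n+1}$ links. For large $\mu$ we have $\mathbb E\,e^{c(200-u)}\le1$ and $\Delta\ge\mu^{4/3}$. By Chernoff bounds, outside an event of probability $CL^{10}e^{-c\Delta}$,

$$
u_x\le\Delta\quad(x\in U),\qquad w(I)\ge200|I|-\Delta\quad(I\subset U). \tag{C3}
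$$

Intervals with no common link are independent. The probability that $U$ contains six such intervals that are all $n$-irregular is at most $(L^{10}q_n)^6\le L^{-306}$. The two exceptional probabilities sum to at most $L^{-305}=L_{n+1}^{-61}$. It remains to show that $U$ is $(n+1)$-regular when neither exception occurs.

Take a maximal disjoint family of irregular intervals and enlarge each by $L$ on both sides. This gives at most five intervals of length at most $3L$, whose union $Z$ contains every irregular interval. The complement of $Z$ in $U$ has at most six components, which we call *clean*.

*Step 1: clean components.* Every subinterval $I$ of a clean component satisfies

$$
s(I)\le\big(\varepsilon_n+6\Delta/L\big)\,w(I)+3\Delta . \tag{C4}
$$

We induct on $|I|$. The case $|I|\le L$ is regularity. Otherwise, the induction hypothesis and (C3) give, for every proper subinterval $J$,

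$$
b(J)\ge198|J|-4\Delta . \tag{C5}
$$

A conducting $J$ therefore has $b(J)<\Delta$. By (R2), the series rule is not used in $I$ above cutoff $\Delta$.

At cutoff $L$, every block has at most $L$ links. A longer block would contain an earlier block with between $L/2$ and $L$ links, and (C5) would give that block $b>L$. So all blocks at cutoff $L$ are regular. Equation (C1), with $\beta_0=\Delta$ and $\beta=L$, now gives (C4).

*Step 2: the avalanches stop.* By (C4) and (C5), each clean component satisfies the hypotheses of Lemma 2, with $h=0$ and $3\Delta$ in place of $\Delta$. For any $I\subset U$, apply that lemma to the intersection of $I$ with each clean component. Since $w(Z)\le15L\Delta$, we obtain

$$
w(I)\le90\,b(I)+CL^{4/3}. \tag{C6}
$$

By (C3), $|I|\le0.45\,b(I)+CL^{4/3}$. Every conducting pair in $U$ thus has $b\le\beta_0:=CL^{4/3}$, and the series rule is not used above $\beta_0$.

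*Step 3: the total loss.* Take $\beta=L^{3/2}$. Each of the five intervals forming $Z$ has weight below $\beta$, so at most two of its links survive to cutoff $\beta$. At most 15 blocks therefore contain a link of $Z$. By (C6), each has $s\le w\le91\beta$. All other blocks obey (C4). Equation (C1) gives

$$
s(U)\le\big(\varepsilon_n+CL^{-1/6}\big)w(U)+CL^{3/2}\le\varepsilon_{n+1}w(U)+\Delta_{n+1}.
$$

The last inequality holds for large $L_0$, since $\Delta_{n+1}=L^{5/3}$. This proves (C2).

### 3. Conclusion

Consider an interval $V$ of $L_n$ links in the infinite chain. With probability tending to one, it satisfies (C3) and all of its subintervals are $n$-regular. Lemma 2 then applies with $h=0$ and $\Delta=\Delta_n$. For large $n$,

$$
w(V)\ge200L_n-\Delta_n>15L_n+C\Delta_n^2 ,
$$

so some link of $V$ survives to cutoff $\beta=L_n$. Hence $\ell(L_n)\le2L_n$ for large $n$. If $\kappa<1$, Theorem 3 would make $\ell$ exponential in $\beta$. Therefore $\kappa\ge1$ for all sufficiently large $\mu$.
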